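\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Formal Markoff maps count tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Gu\'eritaud's theorem on the positivity and the support of Markoff polynomials. Each coefficient counts the tilings of a staircase by given numbers of horizontal and vertical bars. The Newton polygon records two facts: the bars must cover the diagonal of the staircase, and they cannot outnumber its squares.
\end{abstract}

\maketitle

\section{Introduction}

The Markoff maps of Bowditch \cite{bowditch} list the traces of the simple closed curves on a one-cusped torus, indexed by their slopes $s\in\mathbb{P}^1\mathbb{Q}$. In \cite{gueritaud}, Gu\'eritaud expressed these traces as Laurent polynomials $f_s$ in three of them, as follows. Call two reduced fractions $q_0/p_0$ and $q_1/p_1$ \emph{neighbors} if $p_0q_1-p_1q_0=\pm1$, where $\infty=1/0$. The triples of mutual neighbors are the triangles of the Farey triangulation. Put
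$$(f_0,f_\infty,f_{-1})=(X,Y,Z)~,\qquad K=\frac{X^2+Y^2+Z^2}{XYZ}~,$$
and whenever $s_0s_1s$ and $s_0s_1s'$ are distinct Farey triangles, require
\begin{equation}\label{recurrence}
f_s=Kf_{s_0}f_{s_1}-f_{s'}~.
\end{equation}
The dual graph of the triangulation being a tree, this defines all the $f_s$; for instance $f_1=(X^2+Y^2)/Z$. Each is a homogeneous Laurent polynomial of degree $1$, which we write
$$f_s=\sum_{\alpha,\beta\in\mathbb{Z}}F_s(\alpha,\beta)\,\frac{X^{1+\alpha}\,Y^{1+\beta}}{Z^{1+\alpha+\beta}}~.$$
Let $[s]\in\{0,\infty,-1\}$ have the same image as $s$ in $\mathbb{P}^1(\mathbb{Z}/2\mathbb{Z})$. A monomial satisfies the \emph{parity condition} if its exponents agree modulo $2$ with those of the variable $f_{[s]}$. For $s=q/p$, this means $(\alpha,\beta)\equiv(q,p)$ modulo $2$. Finally, let $\mathcal{Q}=\mathbb{Q}^{\geq0}\cup\{\infty\}$. Its elements will always be written $q/p$ with $p,q\geq0$ coprime. We shall prove

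\begin{theorem}[Gu\'eritaud \cite{gueritaud}]\label{main}
For every $s\in\mathbb{P}^1\mathbb{Q}$, the nonzero coefficients of $f_s$ are positive, and a monomial occurs in $f_s$ if and only if it lies in the Newton polygon of $f_s$ and satisfies the parity condition. For $s=q/p\in\mathcal{Q}$, the support of $F_s$ is
$$J_s=\left\{(\alpha,\beta)\in(q,p)+2\mathbb{Z}^2~\left|~\begin{array}{l}\alpha\geq-q~,\quad\beta\geq-p\\ \alpha+\beta\leq p+q-2\\ p\alpha+q\beta\geq0\end{array}\right.\right\}.$$
\end{theorem}

The proof in \cite{gueritaud} controls the subtraction in (\ref{recurrence}) by an induction which keeps track of Minkowski sums of the $J_s$, of the coefficients at their corners, and of four inequalities between translates of the $F_s$. Positivity alone also follows from the work of Itsara, Musiker, Propp and Viana (see \cite{propp}), in which $f_s$ counts the perfect matchings of a snake graph. Evans, Veselov and Winn \cite{evw} computed the Newton polygon (see also \cite{lls}) and stated the occurrence of all its monomials as their \emph{saturation conjecture}. Evans \cite{evans} then gave a second proof of that statement. It takes the matching formula and the Newton polygon as known, travels through the polygon by several kinds of local moves on matchings, and analyzes the runs in a Christoffel word to see that no point is missed.

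Our proof rests on reading $F_s(\alpha,\beta)$ as a number of tilings of a staircase by bars. In this language, the shape of the polygon and its saturation come out of one short argument (Lemma \ref{types}), with no cancellations to control and no cases to distinguish. We assume nothing beyond the basic structure of the Farey triangulation.

The material of Section \ref{matrices} is known, and is reproved for completeness. Lemma \ref{factor} is the standard factorization of Christoffel words \cite{bl}. Proposition \ref{entry} goes back to Cohn \cite{cohn} for Markoff numbers; for polynomials it comes, up to scaling and conjugation, from \cite{evw, thesis} (see \cite[Theorem 2]{dalinger}). The contribution of this note is Section \ref{tilings}, whose relationship to \cite{propp, evans} is explained in Remark \ref{snakes}. Section \ref{whole} concludes the proof.

\section{The functions $f_s$ are matrix entries}\label{matrices}

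Consider the following two matrices of determinant $1$:
$$A=\frac1{YZ}\begin{pmatrix}X^2+Z^2&Y^2\\X^2&Y^2\end{pmatrix},\qquad
B=\frac1{XZ}\begin{pmatrix}X^2&Y^2\\X^2&Y^2+Z^2\end{pmatrix}.$$
A path in $\mathbb{R}^2-\mathbb{Z}^2$ along which both coordinates are nondecreasing \emph{spells} a word: write $A$ when it crosses a vertical line of the unit grid, and $B$ when it crosses a horizontal one. We also regard words as matrix products.

For $s=q/p\in\mathcal{Q}$, let $D_s$ be the segment from $(0,0)$ to $(p,q)$. Let $W_s$ be the word spelled by $D_s+e$, where $e=(-\varepsilon,\varepsilon)$ and $\varepsilon>0$ is small. Thus
\begin{equation}\label{words}
W_0=A~,\qquad W_\infty=B~,\qquad W_s=AM_sB\quad\text{if }p,q\geq1,
\end{equation}
where $M_s$ is the word spelled by the interior of $D_s$; the two outer letters come from the lines $x=0$ and $y=q$. In particular, $W_1=AB$. The \emph{mediant} of two neighbors $s_0=q_0/p_0$ and $s_1=q_1/p_1$ in $\mathcal{Q}$ is $s_0\oplus s_1=(q_0+q_1)/(p_0+p_1)$.

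\begin{lemma}\label{factor}
If $s_0<s_1$ are neighbors in $\mathcal{Q}$, then $W_{s_0\oplus s_1}=W_{s_0}W_{s_1}$.
\end{lemma}
\begin{proof}
The vectors $v_0=(p_0,q_0)$ and $v_1=(p_1,q_1)$ form a basis of $\mathbb{Z}^2$, so the closed triangle $\Delta$ with vertices $0,v_0,v_0+v_1$ contains no other lattice point. The translate $\Delta+e$ misses these three points as well: it lies strictly above the line $y=0$, strictly above the line $\mathbb{R}v_0$, and strictly to the left of the line $x=p_0+p_1$. For small $\varepsilon$, it therefore misses $\mathbb{Z}^2$.

Two paths lead from $e$ to $v_0+v_1+e$ along the boundary of $\Delta+e$. One spells $W_{s_0\oplus s_1}$, the other $W_{s_0}W_{s_1}$. They cross the same grid lines, and they do so in the same order: whether $x=k$ is crossed before $y=l$ depends only on the side on which the path passes the point $(k,l)$, and no lattice point lies between the two paths.
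\end{proof}

For a $2\times2$ matrix $W$ with lower left entry $W_{21}$, put $\lambda(W)=\frac{YZ}{X}\,W_{21}$.

\begin{proposition}\label{entry}
For all $s\in\mathcal{Q}$, one has $\lambda(W_s)=f_s$ and $\tr W_s=Kf_s$.
\end{proposition}
\begin{proof}
For $s=0,\infty,1$, read this off the matrices $A$, $B$ and
$$AB=\frac1{XYZ^2}\begin{pmatrix}X^2(X^2+Y^2+Z^2)&Y^2(X^2+Y^2+2Z^2)\\X^2(X^2+Y^2)&Y^2(X^2+Y^2+Z^2)\end{pmatrix}.$$
Every positive rational is reached from $0,\infty$ by repeatedly inserting mediants. So it is enough to assume the result for two neighbors $s_0<s_1$ and for $s=s_0\oplus s_1$, and to deduce it for $s_0\oplus s$ and $s\oplus s_1$. A matrix $U$ of determinant $1$ satisfies $U^2=(\tr U)U-I$, so Lemma \ref{factor} gives
\begin{align*}
W_{s_0\oplus s}&=W_{s_0}^2W_{s_1}=Kf_{s_0}W_s-W_{s_1}~,\\
W_{s\oplus s_1}&=W_{s_0}W_{s_1}^2=Kf_{s_1}W_s-W_{s_0}~.
\end{align*}
Apply the linear forms $\lambda$ and $K^{-1}\tr$. Under either of them, the right members become $Kf_{s_0}f_s-f_{s_1}$ and $Kf_{s_1}f_s-f_{s_0}$. By (\ref{recurrence}), these are $f_{s_0\oplus s}$ and $f_{s\oplus s_1}$.
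\end{proof}

\section{A family of staircases and tilings}\label{tilings}

In this section, $s=q/p$ with $p,q\geq1$. The \emph{staircase} $S_s$ is the sequence of the grid squares whose interiors meet $D_s$, ordered along $D_s$. One passes from each square to the next by a step to the right or a step up, according as the corresponding letter of $M_s$ is $A$ or $B$. There are $p-1$ steps to the right and $q-1$ steps up. Hence $S_s$ has $p+q-1$ squares, arranged in $q$ rows and $p$ columns.

\begin{definition}
A \emph{tiling} of $S_s$ is a partition into nonempty blocks of consecutive squares, called \emph{bars}, each labeled either \emph{horizontal} or \emph{vertical}. A horizontal bar must lie in one row, and a vertical bar in one column. (A bar with a single square may thus carry either label, and the two choices give different tilings.) The tiling has \emph{type} $(i,j)$ if it has $i$ horizontal and $j$ vertical bars. See Figure \ref{staircase}.
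\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \x/\y in {0/0,1/0,1/1,2/1,3/1,3/2,4/2}
  \draw (\x,\y) rectangle ++(1,1);
\draw[thick] (0,0)--(5,3);
\begin{scope}[xshift=6.5cm]
\draw[thick,fill=black!15] (0,0) rectangle (2,1);
\draw[thick] (1,1) rectangle (2,2);
\draw[thick] (2,1) rectangle (3,2);
\draw[thick] (3,1) rectangle (4,3);
\draw[thick] (4,2) rectangle (5,3);
\draw[<->] (0.2,0.5)--(1.8,0.5);
\draw[<->] (1.5,1.2)--(1.5,1.8);
\draw[<->] (2.5,1.2)--(2.5,1.8);
\draw[<->] (3.5,1.2)--(3.5,2.8);
\draw[<->] (4.5,2.2)--(4.5,2.8);
\end{scope}
\end{tikzpicture}
\caption{The staircase $S_{3/5}$, for which $M_{3/5}=ABAABA$, and a tiling of type $(1,4)$.}\label{staircase}
\end{figure}

\begin{lemma}\label{count}
If $N_s(i,j)$ denotes the number of tilings of $S_s$ of type $(i,j)$, then
$$f_s=\frac{1}{X^{q-1}Y^{p-1}Z^{p+q-1}}\sum_{i,j\geq0}N_s(i,j)\,X^{2i}\,Y^{2j}\,Z^{2(p+q-1-i-j)}~.$$
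\end{lemma}
\begin{proof}
In a tiling, give a square the weight $X^2$ if it begins a horizontal bar, $Y^2$ if it begins a vertical bar, and $Z^2$ otherwise. The sum over $i,j$ above, call it $T$, is the sum over all tilings of the product of these weights.

Build a tiling square by square, remembering only the label of the current bar (state $1$ for horizontal, state $2$ for vertical). The first square begins a bar. At each step we may begin a new bar with either label, or else prolong the current bar, provided its label is the direction of the step. The transition matrices for a step to the right and a step up are therefore
$$\begin{pmatrix}X^2&Y^2\\X^2&Y^2\end{pmatrix}+\begin{pmatrix}Z^2&0\\0&0\end{pmatrix}=YZ\cdot A~,\qquad
\begin{pmatrix}X^2&Y^2\\X^2&Y^2\end{pmatrix}+\begin{pmatrix}0&0\\0&Z^2\end{pmatrix}=XZ\cdot B~.$$
It follows that
$$T=(YZ)^{p-1}(XZ)^{q-1}\,m~,\qquad\text{where }~m=\begin{pmatrix}X^2&Y^2\end{pmatrix}M_s\begin{pmatrix}1\\1\end{pmatrix}.$$
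The bottom row of $A$ is $\frac1{YZ}(X^2,Y^2)$ and the left column of $B$ is $\frac XZ\binom11$. So (\ref{words}) and Proposition \ref{entry} give $f_s=\lambda(AM_sB)=m/Z$, as required.
\end{proof}

\begin{lemma}\label{types}
Let $i,j\geq0$ be integers. Then $S_s$ has a tiling of type $(i,j)$ if and only if
\begin{equation}\label{inequalities}
i+j\leq p+q-1\qquad\text{and}\qquad\frac iq+\frac jp\geq1~.
\end{equation}
\end{lemma}
\begin{proof}
The first inequality is necessary because there are only $p+q-1$ squares. The second is necessary because the bars cover $D_s$, while a row contains just $1/q$ of the length of $D_s$, and a column just $1/p$.

Conversely, assume (\ref{inequalities}). Make each row of $S_s$ below the line $y=i$ into a horizontal bar. Any remaining square has in its interior a point $(x,y)\in D_s$ with $y>i$, hence with $x>pi/q\geq p-j$. The remaining squares thus occupy at most $j$ columns, and we group them by column into vertical bars. This yields a tiling of some type $(i',j')$ with $i'\leq i$ and $j'\leq j$.

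If $(i',j')\neq(i,j)$, then $i'+j'<p+q-1$, so some bar has more than one square. Detach its last square to form a new bar. As we may give this new bar either label, we can increase whichever of $i',j'$ we please by $1$, leaving the other unchanged. Repeat until the type is $(i,j)$.
\end{proof}

\section{The whole Markoff map}\label{whole}

\begin{proof}[Proof of Theorem \ref{main}]
The cases $s=0,\infty$ are clear, since $f_0=X$, $f_\infty=Y$ and $J_0=\{(0,-1)\}$, $J_\infty=\{(-1,0)\}$. Let $s=q/p$ with $p,q\geq1$. Lemma \ref{count} says that
$$F_s(2i-q,\,2j-p)=N_s(i,j)\qquad\text{for all integers }i,j\geq0,$$
and that $F_s$ vanishes elsewhere. In particular, $F_s\geq0$. In the coordinates $(\alpha,\beta)=(2i-q,2j-p)$, the conditions $i,j\geq0$ and (\ref{inequalities}) are exactly the inequalities defining $J_s$. By Lemma \ref{types}, the support of $F_s$ is therefore $J_s$. Now $J_s$ is the intersection of the parity class $(q,p)+2\mathbb{Z}^2$ with a convex set, so it is also the intersection of that class with its own convex hull. This proves the theorem for $s\in\mathcal{Q}$.

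The map $\gamma(s)=-1/(1+s)$ belongs to $PSL_2(\mathbb{Z})$, so it preserves the Farey triangulation. It sends $0,\infty,-1$ to $-1,0,\infty$. Since $K$ is symmetric, both members of
$$f_{\gamma(s)}(X,Y,Z)=f_s(Z,X,Y)$$
satisfy (\ref{recurrence}) as functions of $s$. They agree at $0,\infty,-1$, hence everywhere. Moreover $[\gamma(s)]=\gamma([s])$, so this permutation of the variables respects the parity conditions. The first sentence of the theorem thus passes from $s$ to $\gamma(s)$. Since $\mathcal{Q}\cup\gamma(\mathcal{Q})\cup\gamma^2(\mathcal{Q})=\mathbb{P}^1\mathbb{Q}$, it holds for all $s$.
\end{proof}

As an example, the steps of $S_{2/3}$ are right, up, right. A tiling consists of four single squares, or of one domino and two single squares, or of two horizontal dominoes. Accordingly,
$$f_{2/3}=\frac{(X^2+Y^2)^4+(2X^2+Y^2)Z^2(X^2+Y^2)^2+X^4Z^4}{XY^2Z^4}~,$$
and the number of tilings is the Markoff number $16+12+1=29$.

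The binomial coefficients which appear in \cite{gueritaud} along three sides of $J_s$ can also be seen directly. If $i+j=p+q-1$, all bars are single squares and only the labels are to be chosen, so $N_s(i,j)=\binom{p+q-1}{i}$. If $j=0$, the staircase must be cut at all $q-1$ steps up and at any $i-q$ of the steps to the right, so $N_s(i,0)=\binom{p-1}{i-q}$. Likewise, $N_s(0,j)=\binom{q-1}{j-p}$.

\begin{remark}\label{snakes}
Tilings are a recoding of the matchings of \cite{propp}. Pull the squares of $S_s$ apart into disjoint $4$-cycles, and join the facing corners of consecutive squares by two parallel edges: the result is the snake graph. By parity, a perfect matching uses both edges of such a pair or neither, and the pairs it uses glue the squares into bars. The two labels of a single square correspond to the two matchings of a $4$-cycle. In these terms, the algorithm of \cite{evans} also works by making an initial part of the staircase horizontal while the rest stays vertical. What the tilings add is that a bar can be measured against the segment $D_s$. This measurement, together with the splitting of bars, replaces the local moves, the analysis of the Christoffel word, and the separate computation of the Newton polygon.
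\end{remark}

\end{document}
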